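\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vertices}{vert}
\DeclareMathOperator{\supp}{supp}

\title{Convex maximization with binary weights\\ for matroid intersection and matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of $f(Wx)$ over a finite set $\calF\subset\Z^n_+$, where $W$ is a
$d\times n$ matrix and $f$ is a quasiconvex function given by a comparison oracle. Berstein, Lee,
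Onn and Weismantel solved this problem in polynomial time when $d$ is fixed and $W$ is unary
encoded. We show that both hypotheses can be dropped, at subexponential cost, for matroid
intersection, polymatroid intersection and nonbipartite matching.

Let $\calF$ consist of the common bases of two arbitrary matroids of rank $r$, or of the perfect
matchings of a graph with $2r$ vertices. Our results are as follows.

1- For every real $W$, the polytope $W\conv(\calF)$ has at most $n^{O(\sqrt{dr}\,\log r)}$
vertices. In particular, a planar projection of the $k\times k$ Birkhoff polytope has at most
$2^{O(\sqrt k\,\log^2k)}$ vertices. The best previous bound that we know of is $2^{O(k)}$.

2- For binary-encoded $W$ and variable $d$, a deterministic algorithm maximizes $f(Wx)$ exactly,
in time $n^{O(\sqrt{dr}\,\log r)}$ times a polynomial in the length of $W$.

Polynomial time is impossible here, already for $d=2$ and bipartite matchings.
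\end{abstract}

\section*{Introduction}

Our subject is the problem
\[
\tag*{$P(\calF,\max,f,W)$:}
\max\{f(Wx)\ :\ x\in\calF\}.
\]
Here $W\in\Z^{d\times n}$, and $f:\R^d\to\R$ is quasiconvex (its lower level sets are convex) and
is accessed by comparing its values at pairs of points. The set $\calF\subset\Z^n_+$ is nonempty,
the coordinates of each of its points sum to at most an integer $\beta\ge1$, and
$\calP:=\conv(\calF)$ is given by a separation oracle.

The maximum is attained at a vertex of the image $W\calP\subset\R^d$. The first main theorem of
Berstein, Lee, Onn and Weismantel \cite{BLOW} solves the problem in time polynomial in $n$ and
$\beta$ and the length of $W$, provided that $d$ is fixed and $W$ has a (generalized) unary
encoding. Under those hypotheses $W\calF$ has only polynomially many points. For binary-encoded
$W$ it can have exponentially many, and so the vertices have to be counted in another way.

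We do this for the following two classes.
\begin{itemize}
\item[(I)] $\calF$ is the set of integer points in $\calB_1\cap\calB_2$, where $\calB_1$ and
$\calB_2$ are base polytopes of integral polymatroids on $\{1,\dots,n\}$. This includes the common
bases of two matroids, which need not be vectorial.
\item[(M)] $\calF$ is the set of characteristic vectors of the perfect matchings of a graph with
edge set $\{1,\dots,n\}$.
\end{itemize}
With the standard reductions recalled in \S\ref{sec_alg}, these cover all of the examples listed
in \cite{BLOW} for that theorem. Throughout, $r$ is an integer with $3\le r\le n$ such that every
$x\in\calF$ has at most $r$ nonzero coordinates. For common bases it can be taken to be the rank,
and for perfect matchings half the number of vertices. In both of these cases we may take
$\beta\le n$. All constants in $O(\cdot)$ are absolute.

There are two main results.

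\begin{enumerate}
\item[] (\textbf{Theorem \ref{thm_count}}) \emph{For $\calF$ in class (I) or (M) and any real
$d\times n$ matrix $W$, the polytope $W\calP$ has at most $(n\beta)^{O(\sqrt{dr}\,\log r)}$
vertices.}
\begin{itemize}
\item Hrube\v s and Yehudayoff \cite{HY} asked for the largest number of vertices of a planar
projection of the $k\times k$ Birkhoff polytope. Up to a constant factor, this is the largest
number of breakpoints in a parametric assignment problem. They placed it between
$2^{\Omega(\log^2k)}$ and $2^{O(k)}$, the lower bound coming from parametric shortest paths
\cite{Carstensen,MS}. Taking $n=k^2$, $r=\beta=k$ and $d=2$, we lower the upper bound to
$2^{O(\sqrt k\,\log^2k)}$.
\item Better bounds are known for simpler structures. For one matroid and fixed $d$ the number of
vertices is polynomial, because $\calP$ has few edge directions \cite{Onn,OR}. For paths in an
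acyclic digraph and $d=2$ it is $n^{O(\log n)}$ \cite{Gusfield}. We know of no earlier bound that
is subexponential in $r$ for two matroids or for matchings.
\end{itemize}

\item[] (\textbf{Theorem \ref{thm_alg}}) \emph{For $\calF$ in class (I) or (M), binary-encoded $W$
and variable $d$, the problem $P(\calF,\max,f,W)$ can be solved deterministically in time
$(n\beta)^{O(\sqrt{dr}\,\log r)}$ times a polynomial in the length of $W$.}
\begin{itemize}
\item When $n\beta$ is polynomial in $r$, the first factor is $2^{o(r)}$ for all
$d=o(r/\log^4r)$. For fixed $d$ and unary $W$, the algorithm of \cite{BLOW} remains faster.
\item Recent deterministic algorithms for exact matching \cite{Du,Goel} concern polynomially
bounded weights. They bear on the randomized theorem of \cite{BLOW}, and not on the case treated
here.
\end{itemize}
\end{enumerate}

We do not determine the true order of growth. For fixed $d$, a gap remains between the lower
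bound $n^{\Omega(\log n)}$ and our upper bound, and we have neither proved nor refuted a
quasipolynomial upper bound.

The idea of the proof is to give every vertex of $W\calP$ a short name. Let $x$ minimize a linear
function $c$ over $\calF$. We fix about $r/L$ coordinates of $x$. After that, each remaining
exchange cycle is a sum of integer vectors of length $O(L)$ whose costs do not cancel by more than
a polynomial factor. Rough comparisons among the costs of such short vectors then determine the
sign of the cost of every remaining cycle. If $c$ lies in the row space of $W$, these comparisons
have only $n^{O(dL)}$ outcomes. The name of the vertex consists of the outcome and the fixed
coordinates, and we take $L$ near $\sqrt{r/d}$.

Several ingredients have earlier sources. Enumerating directions through a hyperplane arrangement
is the method of \cite{Onn,OR}. Classifying objectives by their signs on short integer vectors
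goes back to Frank and Tardos \cite{FT}. The distinction between short and long cycles is
suggested by work on derandomized isolation \cite{FGT,GT,ST}, and laminar families of tight cuts
are used in that setting in \cite{ST}. The two lemmas of \S\ref{sec_split} are forms of the
region-growing technique \cite{LR,Seymour}. For polymatroids and matchings we refer to
\cite{Schrijver}, and for optimization with a separation oracle to \cite{GLS}.

In \S\ref{sec_tools}, we define the decompositions that we need and prove two lemmas on cutting
graphs and set families. In \S\ref{sec_anchor}, we find the coordinates to be fixed, first for
class (I) and then for class (M). In \S\ref{sec_main}, we prove the two theorems and record the
lower bounds.

\section{Tame vectors and splits}\label{sec_tools}

Until \S\ref{sec_main}, we fix an integer $L$ with $1\le L\le r$, and we put
\[
\ell:=96L,\qquad h:=480r^2,\qquad \kappa:=\frac{\ln r}{L}.
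\]

\subsection{Tame vectors}\label{sec_tame}

A vector $z\in\Z^n$ is \emph{short} if $\|z\|_1\le\ell$. Given $c\in\R^n$, a vector $v\in\Z^n$ is
\emph{tame for $c$} if there are short vectors $z^1,\dots,z^k$, with $1\le k\le h$, such that
\[
v=z^1+\dots+z^k\qquad\text{and}\qquad |c\cdot z^i|\le h\,(c\cdot v)\quad\text{for all }i.
\]
A tame vector has $c\cdot v\ge0$, and every short vector with $c\cdot v\ge 0$ is tame. Define the
set of \emph{test vectors}
\[
\calT:=\{h^2z-jz'\ :\ z,z'\text{ short},\ j\in\Z,\ |j|\le h^2\}.
\]
There are at most $(2n+1)^\ell$ short vectors, and $r\le n$, so $|\calT|=n^{O(L)}$. We write
$c\sim c'$ if $c\cdot t$ and $c'\cdot t$ have the same sign (positive, zero or negative) for every
$t\in\calT$.

\begin{lemma}\label{lem_sign}
If $v$ is tame for $c$ and $c\sim c'$, then $c\cdot v$ and $c'\cdot v$ have the same sign.
\end{lemma}

\begin{proof}
The test vectors with $j=0$ show that $c$ and $c'$ have the same sign on every short vector. If
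$c\cdot v=0$, then all $c\cdot z^i$ vanish. So do all $c'\cdot z^i$, and hence $c'\cdot v=0$.

Now let $c\cdot v>0$. Put $\mu:=\max_i|c\cdot z^i|>0$, and choose $z^*\in\{\pm z^1,\dots,\pm z^k\}$
with $c\cdot z^*=\mu$. Then $\mu':=c'\cdot z^*>0$. Let $j_i:=\lfloor h^2(c\cdot z^i)/\mu\rfloor$, so
that $|j_i|\le h^2$. The test vector $h^2z^i-j_iz^*$ has nonnegative product with $c$, and therefore
with $c'$. Summing over $i$, and using $\mu\le h\,(c\cdot v)$, we get
\[
h^2(c'\cdot v)\ \ge\ \mu'\sum_{i=1}^kj_i\ >\ \mu'\Bigl(\frac{h^2(c\cdot v)}{\mu}-k\Bigr)
\ \ge\ \mu'(h-k)\ \ge\ 0. \qedhere
\]
\end{proof}

\subsection{Splits}\label{sec_split}

In a graph with node weights, the \emph{weight of a walk} is the sum of the weights of its nodes,
counted with multiplicity and including both ends. Loops and parallel edges are allowed.

\begin{lemma}\label{lem_ball}
Let $\Gamma$ be an undirected graph with positive integer node weights $\omega(v)\le\omega_0$, of
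total weight $m\le r$. Then at least one of the following holds.
\begin{itemize}
\item[(a)] Any two nodes are joined by a path of weight at most $2L+\omega_0$.
\item[(b)] There are node sets $T\subseteq A$ with $A\ne\emptyset$, $\omega(A)\le m/2$ and
$|T|\le\kappa\,\omega(A)$, such that every neighbor of a node of $A\setminus T$ lies in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D(s,v)$ be the least weight of a path from $s$ to $v$, or $\infty$ if there is none. For
integers $i\ge1$, put
\[
A_i(s):=\{v: D(s,v)-\omega(v)<i\},\qquad T_i(s):=\{v\in A_i(s): D(s,v)\ge i\}.
\]
Suppose that $D(s,t)>2L+\omega_0$. A node $v$ in both $A_{L+1}(s)$ and $A_{L+1}(t)$ would give
$D(s,t)\le 2L+\omega(v)$. So these two sets are disjoint, and we may assume that
$\omega(A_{L+1}(s))\le m/2$. We now omit $s$ from the notation.

If $v\in A_i\setminus T_i$ and $v'$ is adjacent to $v$, then $D(s,v')-\omega(v')\le D(s,v)<i$, so
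$v'\in A_i$. Hence it suffices to find $i\le L+1$ with $|T_i|\le\kappa\,\omega(A_i)$.

Put $N_i:=|T_1|+\dots+|T_i|$. We have $N_1=1$. Also $N_i\le\omega(A_i)$, because a node $v$ belongs
to at most $\omega(v)$ of the sets $T_j$. If no suitable $i$ exists, then
$N_{i-1}=N_i-|T_i|<(1-\kappa)N_i\le e^{-\kappa}N_i$ for $2\le i\le L+1$. This gives
$N_{L+1}>e^{\kappa L}=r\ge m$, a contradiction.
\end{proof}

Consider a nonempty finite family of nonempty sets, with repetitions allowed, and let $K$ be its
union. A \emph{split} of the family is a pair of subsets $A,T$ of $K$ such that
\[
0<|A|\le|K|/2,\qquad |T|\le\kappa|A|,
\]
and every member of the family that is disjoint from $T$ is contained in $A$ or in $K\setminus A$.

\begin{lemma}\label{lem_hit}
Suppose that a finite family of nonempty sets has a union of size at most $r$, and that each of
its nonempty subfamilies has a split. Then some subset of the union, of size at most
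$\kappa\,r\log_2r$, meets every member.
\end{lemma}

\begin{proof}
We show by induction on $|K|$ that a subfamily with union $K$ is met by at most
$\kappa|K|\log_2|K|$ elements. For the empty subfamily we read this bound as $0$. Otherwise take a
split $A,T$. We use $T$, together with the sets given by induction for the members inside $A$ and
for the members inside $K\setminus A$. As $\log_2|A|\le\log_2|K|-1$, the number of elements used is
at most
\[
\kappa|A|+\kappa|A|(\log_2|K|-1)+\kappa(|K|-|A|)\log_2|K|\ =\ \kappa|K|\log_2|K|. \qedhere
\]
\end{proof}

\section{Anchoring an optimal solution}\label{sec_anchor}

Let $c\in\R^n$, and let $x$ minimize $c\cdot x$ over $\calF$. A set $S\subseteq\supp(x)$ is an
\emph{anchor} for $(c,x)$ if, for every $x'\in\calF$ that agrees with $x$ on $S$, the difference
$x'-x$ is a (possibly empty) sum of vectors that are tame for $c$.

We show that small anchors exist. The entries of $c$ may have many different orders of magnitude.
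We deal with all of them at once by looking, in each family of cycles that are not tame, only at a
cycle of largest cost.

\subsection{Matroid and polymatroid intersection}

Write $e_j$ for the $j$-th unit vector. We use three standard facts about class (I).
\begin{itemize}
\item[(F1)] The polytope $\calB_1\cap\calB_2$ has integer vertices, and this remains true after
fixing any coordinates to integer values (\cite{Edmonds70}; \cite[Chapter 46]{Schrijver}). In
particular, $\calP=\calB_1\cap\calB_2$.
\item[(F2)] If $x$ minimizes $c$ over $\calF$, then $c=c^1+c^2$, where $x$ minimizes $c^i$ over
$\calB_i$ for $i=1,2$. This is weight splitting \cite{Frank}, and it follows from (F1) by
linear-programming duality.
\item[(F3)] If $x,x'$ are integer points of $\calB_i$, then $x'-x$ is a sum of vectors $e_b-e_a$,
each satisfying $x'_a<x_a$, $x'_b>x_b$ and $x-e_a+e_b\in\calB_i$.
\end{itemize}
For matroids, (F3) is Brualdi's bijective exchange theorem \cite{Brualdi}. For polymatroids,
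replace each element by $\beta$ copies, and call a set of copies independent if its vector of
multiplicities lies in the polymatroid. This defines a matroid \cite[Chapter 44]{Schrijver}. Then
apply Brualdi's theorem to the two bases formed by the first $x_j$, respectively the first $x'_j$,
copies of each element $j$.

\begin{lemma}\label{lem_I}
For $\calF$ in class (I), every pair $(c,x)$ as above has an anchor of size at most
$\kappa\,r\log_2r$.
\end{lemma}

\begin{proof}
Take $c^1,c^2$ from (F2). We define a digraph on $\supp(x)$. For each triple $\alpha=(a,b,a')$ with
\[
b\notin\{a,a'\},\qquad x-e_a+e_b\in\calB_1,\qquad x-e_{a'}+e_b\in\calB_2,
\]
it has an arc from $a$ to $a'$. This arc carries the vector $\chi(\alpha):=e_b-e_a$ and the
\emph{slack}
\[
\bar c(\alpha):=(c^1_b-c^1_a)+(c^2_b-c^2_{a'})=c\cdot\chi(\alpha)+c^2_a-c^2_{a'}.
\]
Slacks are nonnegative by (F2). A walk $Q$ may traverse arcs in either direction. We let $\chi(Q)$
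be the sum of the vectors of its arcs, with a minus sign for each backward traversal. If $Q$ is
closed, then the terms $c^2_a-c^2_{a'}$ telescope, so $c\cdot\chi(Q)$ is the corresponding signed
sum of slacks. In particular, if $C$ is a directed cycle, then $c\cdot\chi(C)$ is at least the slack
of each of its arcs.

Call a simple directed cycle $C$ \emph{wild} if $\chi(C)$ is not tame for $c$. We claim that, for
any nonempty collection $\calD$ of wild cycles, the family of their node sets has a split. Let
$\Gamma$ be the undirected graph formed by the nodes and arcs of the cycles in $\calD$, with unit
node weights, and apply Lemma \ref{lem_ball}. Alternative (b) gives a split, so it is enough to
exclude (a).

Choose $C\in\calD$ with $\sigma:=c\cdot\chi(C)$ largest. Every arc in $\Gamma$ then has slack at
most $\sigma$. Fix a node of $C$ as the root. Under (a), each node $a$ of $C$ is reached from the
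root by a path $Q_a$ in $\Gamma$ with at most $2L$ arcs. For an arc $\alpha$ of $C$ from $a$ to
$a'$, put
\[
z^\alpha:=\chi(Q_a)+\chi(\alpha)-\chi(Q_{a'}).
\]
This is the vector of a closed walk in $\Gamma$ with at most $4L+1$ arcs. Therefore
\[
\|z^\alpha\|_1\le8L+2\le\ell\qquad\text{and}\qquad|c\cdot z^\alpha|\le(4L+1)\sigma\le h\sigma.
\]
There are at most $r\le h$ vectors $z^\alpha$, and their sum is $\chi(C)$. So $\chi(C)$ is tame,
which is a contradiction. This proves the claim.

By Lemma \ref{lem_hit}, some $S\subseteq\supp(x)$ with $|S|\le\kappa\,r\log_2r$ meets every wild
cycle. Let $x'\in\calF$ agree with $x$ on $S$, and apply (F3) to both $\calB_1$ and $\calB_2$. In
each of the two sums, an index $b$ with $x'_b>x_b$ occurs exactly $x'_b-x_b$ times. We can thus pair
the terms $e_b-e_a$ of the first sum with the terms $e_b-e_{a'}$ of the second. This gives a
multiset of arcs $(a,b,a')$ whose vectors add up to $x'-x$.

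These arcs use only nodes $a$ with $x'_a<x_a$, and each such node has in-degree and out-degree
$x_a-x'_a$. So the multiset decomposes into simple directed cycles that avoid $S$. None of them is
wild, and hence $S$ is an anchor.
\end{proof}

\subsection{Nonbipartite matching}

For a vertex set $U$, let $\delta(U)$ be the set of edges with exactly one end in $U$. For
$z\in\R^n$, let $z(\delta(U))$ be the sum of the entries of $z$ on $\delta(U)$. We use Edmonds'
optimality conditions (\cite{Edmonds65}; \cite[Chapters 25 and 26]{Schrijver}) in the following form.
\begin{itemize}
\item[(F4)] Let $M$ be a perfect matching of minimum $c$-cost. There are a laminar family $\calL$
of odd vertex sets, containing all singletons, and numbers $\pi_U$ for $U\in\calL$, nonnegative
when $|U|>1$, with these properties. For each $U\in\calL$, the cut $\delta(U)$ contains exactly one
edge of $M$. The slacks $\bar c_g:=c_g-\sum_{U\in\calL:\,g\in\delta(U)}\pi_U$ are nonnegative for
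all edges $g$, and they vanish on $M$.
\end{itemize}
The new difficulty is that a short closed walk can be expensive if it crosses a cut with large
$\pi_U$ in an unbalanced way. We avoid this by building our walks from longer pieces of cycles.

\begin{lemma}\label{lem_M}
For $\calF$ in class (M), every pair $(c,x)$ as above has an anchor of size at most
$\kappa\,r\log_2r$.
\end{lemma}

\begin{proof}
Let $M:=\supp(x)$, and call its edges \emph{matched}. Take $\calL$, $\pi$ and $\bar c$ from (F4).
The graph has at most $2r$ vertices, so $|\calL|\le4r$. For every $z\in\R^n$,
\begin{equation}\label{eq_cost}
c\cdot z=\sum_g\bar c_gz_g+\sum_{U\in\calL}\pi_U\,z(\delta(U)).
\end{equation}
For an $M$-alternating cycle $C$, let $\chi(C)$ be $+1$ on $C\setminus M$, $-1$ on $C\cap M$, and
$0$ elsewhere. For $U\in\calL$, the number
$\chi(C)(\delta(U))=|(M\triangle C)\cap\delta(U)|-1$ is a nonnegative integer, and it is zero if
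$U$ is a singleton. So all terms in \eqref{eq_cost} are nonnegative for $z=\chi(C)$.

Call $C$ \emph{wild} if $\chi(C)$ is not tame for $c$. In that case $\chi(C)$ is not short, so $C$
has more than $48L$ matched edges. If $M'$ is a perfect matching containing a set $S\subseteq M$,
then $M\triangle M'$ is a disjoint union of alternating cycles that avoid $S$. Hence any
$S\subseteq M$ that meets all wild cycles is an anchor. By Lemma \ref{lem_hit}, it suffices to show
that for any nonempty collection $\calD$ of wild cycles, the family $(C\cap M)_{C\in\calD}$ has a
split.

Let $K$ be the union of this family. For a vertex set $X$, let $K[X]$ be the set of edges of $K$
with both ends in $X$. Choose $C^*\in\calD$ with $\sigma:=c\cdot\chi(C^*)$ largest. Call $U\in\calL$
\emph{heavy} if it is a singleton or if $\pi_U>\sigma$. By \eqref{eq_cost}, every edge of a cycle in
$\calD$ has slack at most $\sigma$, and we have the following property.
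\begin{itemize}
\item[($*$)] If $C\in\calD$ and $U$ is heavy, then $C\cap\delta(U)$ is empty, or it consists of the
matched edge of $\delta(U)$ and one unmatched edge.
\end{itemize}

\emph{Step 1: small sides.} Suppose that some heavy $U$, with complement $\overline U$, has
$|K[U]|\ge L$ and $|K[\overline U]|\ge L$. Let $A$ be the smaller of these two edge sets, and let
$T:=K\cap\delta(U)$. Then $|T|\le1\le\kappa L\le\kappa|A|$, and by ($*$) this is a split.

So we may choose, for each heavy $U$, a \emph{small side} $X\in\{U,\overline U\}$ with $|K[X]|<L$.
We write $m_X$ for the matched edge in $\delta(X)=\delta(U)$. As $\calL$ is laminar, two small sides
are disjoint, or nested, or together cover all vertices. The last case would give $|K|\le2L-1$,
whereas $|K|>48L$. So the small sides form a laminar family.

\emph{Step 2: segments.} Call an edge of $K$ \emph{outer} if it lies in $K[X]$ for no small side
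$X$. We assign each edge of $K$ to an outer edge. An outer edge is assigned to itself. Any other
edge $g\in K$ lies in $K[X]$ for a unique maximal small side $X$, and we assign it to $m_X$.

To see that this makes sense, let $C\in\calD$ contain $g$. This cycle is too long to stay within
$X$. By ($*$), it contains $m_X$, and its part within $X$ is a single path, with $m_X$ attached at
one end. So $m_X\in K$. Moreover $m_X$ is outer, because a small side containing both of its ends
would properly contain $X$.

Let $\omega(m)$ be the number of edges assigned to the outer edge $m$. These weights sum to $|K|$.
Each end of $m$ lies in at most one maximal small side, so $\omega(m)\le2L$.

Every $C\in\calD$ contains an outer edge. Deleting its outer edges leaves paths, which we call the
\emph{segments} of $C$. By what we have just seen, each matched edge of a segment is assigned to
one of the outer edges at the two ends of that segment. Let $\Gamma$ be the graph whose nodes are
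the outer edges, weighted by $\omega$, with one edge for each segment of each cycle in $\calD$.
Apply Lemma \ref{lem_ball} with $\omega_0=2L$.

Under alternative (b), a cycle of $\calD$ that avoids $T$ has all of its outer edges in $A$, or
none. So the set of edges assigned to nodes of $A$, together with $T$, is a split. It remains to
exclude alternative (a), which says that any two nodes of $\Gamma$ are joined by a path of weight at
most $4L$.

\emph{Step 3: orientations.} We form a digraph $\widetilde\Gamma$ with two nodes for each outer
edge $m$, namely its two orientations, each of weight $\omega(m)$. Orient a cycle of $\calD$ in
either way. Each of its segments then leads from an oriented outer edge $\vec m$ to an oriented
outer edge $\vec m'$, and gives an arc $\alpha$ from $\vec m$ to $\vec m'$. Thus each segment gives
two arcs, and as an undirected graph $\widetilde\Gamma$ is a double cover of $\Gamma$.

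Let $\chi(\alpha)$ be $+1$ on the unmatched edges of the segment, $-1$ on its matched edges and on
$m$, and $0$ elsewhere. The vectors $\chi(\alpha)$ along an oriented cycle $C\in\calD$ sum to
$\chi(C)$, and
\begin{equation}\label{eq_norm}
\|\chi(\alpha)\|_1\le2\bigl(\omega(m)+\omega(m')\bigr).
\end{equation}
For a small side $X$, put $\varphi_X(\vec m):=1$ if $\vec m$ is $m_X$ oriented out of $X$, and
$\varphi_X(\vec m):=0$ otherwise. We claim that every arc $\alpha$ from $\vec m$ to $\vec m'$
satisfies
\begin{equation}\label{eq_tel}
\chi(\alpha)(\delta(X))=\varphi_X(\vec m')-\varphi_X(\vec m).
\end{equation}
Consider the arcs that come from one oriented cycle $C$. If $C$ avoids $\delta(X)$, then both sides
vanish. Otherwise, by ($*$), $C$ crosses $\delta(X)$ exactly in $m_X$ and in one unmatched edge $g$.
The path that joins these two edges within $X$ contains no outer edge. There are three cases.
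\begin{itemize}
\item If $m_X$ is not outer, then $m_X$ and $g$ lie in the same segment, and their contributions
cancel.
\item If $m_X$ is outer and enters $X$, then $g$ lies in the segment after $m_X$. The two
contributions belong to the same arc and again cancel.
\item If $m_X$ is outer and leaves $X$, then $g$ contributes $+1$ to the arc that ends at $m_X$,
and $m_X$ contributes $-1$ to the arc that starts there.
\end{itemize}
In each case \eqref{eq_tel} holds. Extend $\chi$ to walks in $\widetilde\Gamma$, with a minus sign
for each backward traversal. By \eqref{eq_tel}, the vector $z$ of any closed walk has
$z(\delta(U))=0$ for all heavy $U$. Since $0\le\pi_U\le\sigma$ for all other $U\in\calL$, equation
\eqref{eq_cost} gives
\begin{equation}\label{eq_cheap}
|c\cdot z|\le(1+4r)\,\sigma\,\|z\|_1.
\end{equation}

\emph{Step 4: excluding (a).} Orient $C^*$, and take one of its oriented outer edges $\vec m_0$ as
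the root. For each node $m$ of $\Gamma$, choose a path from $m_0$ to $m$ of weight at most $4L$,
taking the trivial path for $m_0$. The lift of this path that starts at the root ends at an
orientation of $m$, which we call \emph{positive}. The lift that starts at the reverse of the root
ends at the other orientation, which we call \emph{negative}.

If no arc joins a positive node and a negative node, then the component of the root contains only
positive nodes. If such an arc exists, then it yields a walk of weight at most $8L$ from the root to
its reverse. In either case, every node $\vec m$ in the component of the root is reached from the
root by a walk $Q_{\vec m}$ of weight at most $12L$.

For each arc $\alpha$ of $C^*$, from $\vec m$ to $\vec m'$, put
$z^\alpha:=\chi(Q_{\vec m})+\chi(\alpha)-\chi(Q_{\vec m'})$. This is the vector of a closed walk of
weight at most $24L$. By \eqref{eq_norm} and \eqref{eq_cheap},
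\[
\|z^\alpha\|_1\le4\cdot24L=\ell\qquad\text{and}\qquad
|c\cdot z^\alpha|\le96L(1+4r)\sigma\le h\sigma.
\]
There are at most $r$ vectors $z^\alpha$, and their sum is $\chi(C^*)$. So $\chi(C^*)$ is tame. This
contradiction excludes (a) and completes the proof.
\end{proof}

\section{Quasiconvex maximization with binary weights}\label{sec_main}

\subsection{Vertices of the image}

If $d>r$, then the trivial bound $|\calF|\le(n\beta+1)^r$ is good enough for our purposes. So assume
that $d\le r$, and choose
\[
L:=\min\bigl\{r,\ \lceil\sqrt{r/d}\,\log_2r\rceil\bigr\},\qquad s:=\lfloor\kappa\,r\log_2r\rfloor.
\]
Both $dL$ and $s$ are $O(\sqrt{dr}\,\log r)$.

Given $W\in\R^{d\times n}$, we place $y,y'\in\R^d$ in the same \emph{cell} if
$W^\top y\sim W^\top y'$. The cells correspond to the sign vectors of the linear forms
$y\mapsto y\cdot Wt$, for $t\in\calT$. An arrangement of $m$ hyperplanes in $\R^d$ has at most
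$\sum_{i\le d}2^i\binom mi\le(2m+1)^d$ faces of all dimensions. Hence there are $n^{O(dL)}$ cells.
Let $Y$ contain one point from each cell.

A \emph{partial assignment} $\xi$ consists of a set $S$ of at most $s$ coordinates and values
$\xi_j\in\{1,\dots,\beta\}$ for $j\in S$. There are at most $(n\beta+1)^s$ partial assignments. We
write $\calF_\xi$ for the set of $x\in\calF$ with $x_j=\xi_j$ for all $j\in S$.

\begin{lemma}\label{lem_name}
Let $\calF$ be in class (I) or (M). For every vertex $u$ of $W\calP$, there are $y\in Y$ and a
partial assignment $\xi$ such that $\calF_\xi\ne\emptyset$ and every minimizer $x'$ of $y\cdot Wx'$
over $\calF_\xi$ has $Wx'=u$.
\end{lemma}

\begin{proof}
Choose $y_0\in\R^d$ such that $u$ is the unique minimizer of $y_0$ over $W\calP$, and choose
$x\in\calF$ with $Wx=u$. Then $x$ minimizes $c:=W^\top y_0$ over $\calF$. By Lemma \ref{lem_I} or
Lemma \ref{lem_M}, the pair $(c,x)$ has an anchor $S$ with $|S|\le s$. Let $\xi$ be the restriction
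of $x$ to $S$, so that $x\in\calF_\xi$. Let $y\in Y$ lie in the cell of $y_0$, and put
$c':=W^\top y$.

For any $x'\in\calF_\xi$, the vector $x'-x$ is a sum of vectors $v$ that are tame for $c$. By Lemma
\ref{lem_sign}, each of them has $c'\cdot v\ge0$, with equality only if $c\cdot v=0$. If $x'$
minimizes $c'$ over $\calF_\xi$, then $c'\cdot(x'-x)\le0$, so equality holds for every $v$. Thus
$c\cdot x'=c\cdot x$, and the choice of $y_0$ gives $Wx'=u$.
\end{proof}

\begin{theorem}\label{thm_count}
Let $\calF\subset\Z^n_+$ be in class (I) or (M). Suppose that each of its points has coordinate sum
at most $\beta$ and at most $r$ nonzero coordinates, where $3\le r\le n$. Then, for every $d\ge1$
and every $W\in\R^{d\times n}$,
\[
|\vertices(W\calP)|\le(n\beta)^{O(\sqrt{dr}\,\log r)}.
\]
\end{theorem}

\begin{proof}
We have dealt with $d>r$. For $d\le r$, Lemma \ref{lem_name} associates with each vertex a pair
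$(y,\xi)$ that determines it. The number of pairs is at most $n^{O(dL)}(n\beta+1)^s$.
\end{proof}

\subsection{The algorithm}\label{sec_alg}

The algorithm tries all pairs $(y,\xi)$. It never has to compute an anchor.

\begin{theorem}\label{thm_alg}
Let $\calF$, $\beta$ and $r$ be as in Theorem \ref{thm_count}. Suppose that we are given $\beta$,
$r$, a separation oracle for $\calP$, a binary-encoded $W\in\Z^{d\times n}$, and a comparison oracle
for a quasiconvex $f:\R^d\to\R$. Then $P(\calF,\max,f,W)$ can be solved deterministically in time
$(n\beta)^{O(\sqrt{dr}\,\log r)}$ times a polynomial in the length of $W$. The number $d$ is part of
the input.
\end{theorem}

\begin{proof}
We build a list of points of $\calF$ whose images include all vertices of $W\calP$. In both classes,
$\calF$ is the set of integer points of $\calP$. So if $d>r$, we can list all of $\calF$ with at most
$(n\beta+1)^r$ calls to the separation oracle.

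Let $d\le r$. To compute $Y$, we add the linear forms $y\cdot Wt$, for $t\in\calT$, one at a time.
For each sign vector found so far, we test its three possible extensions. By homogeneity, each test
is a linear feasibility problem, with constraints of the forms $y\cdot Wt\ge1$, $y\cdot Wt=0$ and
$y\cdot Wt\le-1$. When it is feasible, we obtain a rational solution whose length is polynomial in
$n$ and the length of $W$. In total we solve $n^{O(dL)}$ problems, each with $n^{O(L)}$ constraints.

Next, for each $y\in Y$ and each partial assignment $\xi$ with domain $S$, we use the ellipsoid
method \cite{GLS} to minimize $y\cdot Wx$ over
\[
\{x\in\calP\ :\ x_j=\xi_j\text{ for }j\in S\}.
\]
If this polytope is nonempty, we add an optimal vertex of it to the list. Its vertices are integer:
in class (I) by (F1), and in class (M) because it is a face of $\calP$. So the point added is a
minimizer over $\calF_\xi$. By Lemma \ref{lem_name}, every vertex of $W\calP$ is the image of a point
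on the list.

Finally, we use the comparison oracle to output a point $x$ of the list with $f(Wx)$ largest. The
set $\{u:f(u)\le f(Wx)\}$ is convex and contains all vertices of $W\calP$, so it contains $W\calF$.
Hence $x$ is optimal. The bound on the running time follows from the count in the proof of Theorem
\ref{thm_count}.
\end{proof}

Both theorems extend to the other examples of \cite{BLOW}. In each reduction we pad $W$ with zero
columns, which leaves the image unchanged.
\begin{itemize}
\item For the integer points in two integral polymatroids, and in particular for the common
independent sets of two matroids, append the coordinate $x_0:=\beta-\sum_jx_j$. This gives a set in
class (I), with $n$ and $r$ each increased by one. A rank function $\rho$ is replaced by the
function that equals $\min\{\beta,\rho(A)\}$ on sets $A$ not containing $0$, and equals $\beta$ on all
other sets.
\item For all matchings of a given graph with $k$ vertices, take two copies of the graph and join
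each vertex to its copy. The perfect matchings of the new graph restrict to exactly the matchings
of the first copy. This gives a set in class (M) with $r=k$.
\end{itemize}

\subsection{Lower bounds}

The number of vertices is also a lower bound on the work of any algorithm.

\begin{proposition}\label{prop_lower}
Fix any $\calF$ and $W$. A deterministic algorithm that solves $P(\calF,\max,f,W)$ for all
quasiconvex $f$ makes at least $(|\vertices(W\calP)|-1)/2$ comparisons in the worst case.
\end{proposition}

\begin{proof}
Let $f_0$ be $0$ on $W\calP$ and $2$ elsewhere. For a vertex $u$ of $W\calP$, let $f_u$ agree with
$f_0$, except that $f_u(u)=1$. These functions are quasiconvex, because $W\calP\setminus\{u\}$ is
convex. If the algorithm makes fewer comparisons than claimed on $f_0$, then some vertex $u$ is
neither queried nor the image of the output. The algorithm then gives the same output on $f_u$,
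where it is not optimal.
\end{proof}

This has two consequences. First, some structural hypothesis on $\calF$ is needed in our theorems.
Let $n=3k$, and let $\calF$ consist of the vectors that list the binary digits of $t$ and of $t^2$,
for the integers $0\le t<2^k$ (compare \cite{KRSZ}). A binary-encoded $W$ with two rows maps these
vectors to the points $(t,t^2)$. So $W\calP$ has $2^{n/3}$ vertices, and a separation oracle alone
does not permit subexponential time.

Second, Theorem \ref{thm_alg} cannot be improved to polynomial time. There are acyclic digraphs
with $n$ arcs, and arc costs that are linear in one parameter with coefficients of polylogarithmic
length, for which the cost of a shortest path between two given nodes has $n^{\Omega(\log n)}$
breakpoints \cite{Carstensen,MS}. Splitting the nodes turns these paths into the perfect matchings
of a bipartite graph. By Proposition \ref{prop_lower}, therefore, $n^{\Omega(\log n)}$ comparisons
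are necessary already for $d=2$ and bipartite matchings.

\end{document}
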